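\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title[Extension of Lipschitz rational functions]{Extension of Lipschitz rational functions\\ over real and Henselian ground fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extension of Lipschitz rational functions from an algebraic subset of $K^{n}$, where $K$ is the real field or a Henselian rank one valued field of characteristic zero, and solve a problem posed by Nowak. A Lipschitz polynomial function on a smooth surface may have no Lipschitz rational extension. When an extension exists, its constant admits no bound in terms of the original one. The main result characterizes the functions that extend, on an arbitrary affine variety, by a two-point valuative criterion. In particular, a rational function extends whenever it is Lipschitz over the algebraic closure of $K$. In equicharacteristic zero such a function extends with an arbitrarily small loss in the constant, and the loss can always be avoided if and only if the residue field is not algebraically closed or the valuation is discrete.
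\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Lipschitz rational functions on $K^{n}$. The ground field $K$ is either $\mathbb{R}$ or a Henselian rank one valued field of characteristic zero which is not algebraically closed, such as $\mathbb{Q}_{p}$ or $\mathbb{C}((t))$. The space $K^{n}$ carries the maximum norm. A \emph{Lipschitz rational function} is a Lipschitz function $K^{n}\to K$ that agrees with a quotient of polynomials on a non-empty Zariski open set; an example is $x^{3}/(x^{2}+y^{2})$ on $\mathbb{R}^{2}$.

Let $V\subset\mathbb{A}^{n}$ be a closed $K$-subvariety, possibly singular and reducible. A continuous function on $V(K)$ is \emph{hereditarily rational} if, for each irreducible subvariety of $V$, it is regular on the $K$-points of a dense open subset of that subvariety. These are exactly the restrictions of continuous rational functions on $K^{n}$. This was proved by Koll\'ar--Nowak~\cite{KN} over real and $p$-adic fields, and by Nowak~\cite[Section~10]{N1} over Henselian rank one valued fields of equicharacteristic zero. For the latter fields, Nowak~\cite[Problem~2]{N2} asked three questions. Does a rational function on $V(K)$ which is Lipschitz with constant $c$ extend to a rational function on $K^{n}$ which is Lipschitz with some constant $d$? How does $d$ compare with $c$? Can one take $d=c$?

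We answer these questions. In general there is no extension, even for a polynomial function on a smooth variety. Over $\mathbb{R}$, an example is
$$ f=z^{2}\quad\text{on the surface}\quad z(1+x^{2}y^{2})=1, $$
and a similar one exists over every $K$. On the same surface, the ratio $d/c$ is unbounded among the functions that do extend (Proposition~\ref{counter}). Our main result, Theorem~\ref{main}, determines exactly which functions extend, for every $V$. The criterion is a Lipschitz inequality for certain pairs of points with coordinates in valued extensions of $K$. It shows that the problem depends only on pairs of irreducible components (Corollary~\ref{pairs}), and that Lipschitz rational functions do extend from bounded non-singular sets (Corollary~\ref{smooth}). It also shows that a rational function extends if it is Lipschitz on $V(\Kb)$, where $\Kb$ is the algebraic closure of $K$ (Corollary~\ref{geom}). If $c$ is measured on $V(\Kb)$ and $K$ is of equicharacteristic zero, then every $d>c$ can be achieved. One can always take $d=c$ precisely when the residue field is not algebraically closed or the valuation is discrete (Theorem~\ref{sharp}).

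\begin{remark}
Over an algebraically closed valued field, the Lipschitz rational functions on $K^{n}$ are affine, which is why such fields are excluded. Theorem~\ref{main} is qualitative: it gives no formula for the best constant $d$.
\end{remark}

The paper is arranged as follows. Section~2 translates the Lipschitz condition into the language of valuations. Section~3 contains the counterexample, the statement of the extension theorem and its corollaries. The proof of sufficiency occupies the next four sections. In Section~4 we find a rational function $G$ which approximates $f$ to first order along $V$, with no control of its derivatives elsewhere. Sections~5 and~6 provide cut-off functions which separate $V$ from the balls where $G$ oscillates too much. In Section~7 we smooth $G$ at a variable scale, as in Whitney's construction~\cite{W}. Section~8 deals with constants and is independent of Sections~4--7.

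Let us finally mention some related work. Banecki~\cite{Ba} proved that rational functions of class $\mathcal{C}^{k}$ extend from non-singular real varieties. Lipschitz extension is known in larger classes of functions: for real semialgebraic maps by Aschenbrenner--Fischer~\cite{AF}, for $p$-adic semialgebraic and subanalytic maps by Cluckers--Martin~\cite{CM}, and in Hensel minimal structures by Nowak~\cite{N3}. Those extensions are not rational in general. On complex varieties, the locally Lipschitz rational functions form the saturation of Pham--Teissier~\cite{PT} (see also~\cite{Be}). It is described by integral dependence, hence by valuations, and Theorem~\ref{main} may be regarded as a counterpart of that description for rational points.

\section{Central points and Gauss norms}

Until Section~8, the absolute value of $K$ is written $|\cdot|_{K}$. The symbol $|\cdot|$ is reserved for auxiliary valuations, written multiplicatively, which are \emph{trivial on $K$} and of arbitrary rank. For a tuple, it denotes the maximum over the entries. We refer to~\cite{EP} for valuation theory.

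Call a field $E\supset K$ \emph{admissible} if every $K$-variety with an $E$-point has a $K$-point. For $K=\mathbb{R}$ this means that $E$ is formally real. A function field $K(Z)$ is admissible if and only if $Z(K)$ is Zariski dense in $Z$. A valuation ring containing $K$ is \emph{central} if its residue field is admissible. Both properties pass to subfields and ultraproducts. The central valuation rings of a field $E$ form a closed subset of $\{0,1\}^{E}$. They thus form a compact space, in which each condition $|g|\leq|h|$ defines an open and closed set.

We use the density property of $K$ (cf.~\cite[Section~3]{KN}): if $Z$ is a smooth irreducible variety and $U\neq\emptyset$ is Zariski open in $Z$, then $U(K)$ is dense in $Z(K)$. Over $\mathbb{R}$, the next lemma belongs to the theory of real holomorphy rings~\cite{Sc}. Its last part replaces local compactness, as the closedness theorem does in~\cite{N1}.

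\begin{lemma}\label{central}
{\rm (1)} A field with a central valuation ring is admissible. Hence a coarsening of a central valuation is central, and a purely transcendental extension of an admissible field is admissible.

{\rm (2)} Let $Z$ be irreducible and $h_{0},\ldots,h_{k}\in K(Z)$. Suppose that $|h_{0}|_{K}\leq C\max_{i\geq1}|h_{i}|_{K}$ at the $K$-points of a dense open subset of $Z$. Then $|h_{0}|\leq\max_{i\geq1}|h_{i}|$ for every central valuation of $K(Z)$.

{\rm (3)} In an ultrapower $K^{*}$ of $K$, the elements whose absolute value is bounded by a real number form a central valuation ring.
\end{lemma}

\begin{proof}
In (1) we may assume that the field is finitely generated. It has a smooth projective model $M$ by~\cite{Hi}. The centre of the valuation is a point of $M$ over an admissible field. So $M(K)$ is non-empty, and therefore Zariski dense. In (2), choose $M$ so that $[h_{0}:\cdots:h_{k}]$ is a morphism on it. By the density property, the fibre over $[1:0:\cdots:0]$ has no $K$-points, and so it does not contain the centre.

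In (3), the residue field is $\mathbb{R}$ if $K=\mathbb{R}$. Otherwise the ring is a coarsening of the valuation ring of $K^{*}$, so it is Henselian of residue characteristic zero. A maximal subfield of it containing $K$ maps onto the residue field, which therefore embeds in $K^{*}$ over $K$.
\end{proof}

By $(\Omega,O)$ we denote an algebraically closed field with a valuation ring $O\supset K$. We freely replace it by a valued extension $(\widetilde{\Omega},\widetilde{O})$; a coarsening $O'\supset O$ is then replaced by $O'\widetilde{O}$. In particular, the valuation may be assumed non-trivial. A point $x\in\Omega^{n}$ is \emph{admissible} if $K(x)$ is admissible, \emph{central} (or $O$-central) if $O\cap K(x)$ is central, and \emph{generic} if its coordinates are algebraically independent over $K$. Two central points need not form a central point of $\Omega^{2n}$.

In any number of variables there is a form $N$ over $K$ with no non-trivial zero in $K$ (cf.~\cite[Lemma~15]{KN}). The letter $N$ will always stand for such a form and $L$ for its degree. Put $N_{i}=L^{-1}\partial N/\partial w_{i}$. Then
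\begin{equation}\label{norm}
N(w)=\sum_{i}w_{i}N_{i}(w),\qquad |N(w)|=|w|^{L}\ \text{ if $w$ is central.}
\end{equation}

Let $X=(X_{1},\ldots,X_{n})$. For $p\in\Omega[X]$, $x\in\Omega^{n}$ and $r\in|\Omega^{\times}|$ put
$$ p_{\alpha}=\partial^{\alpha}p/\alpha!,\qquad |p|_{x,r}=\max_{\alpha}|p_{\alpha}(x)|\,r^{|\alpha|}. $$
This \emph{Gauss norm} extends to a valuation of $\Omega(X)$, which depends only on the closed ball $B(x,r)$ and satisfies $|\nabla h|_{x,r}\leq|h|_{x,r}/r$. As a function of $r$, it is continuous and piecewise monomial, with finitely many pieces. We have $|h|_{x,r}=|h(\xi)|$ for the \emph{Gauss point} $\xi=x+su$, where $|s|=r$ and the residues of $u_{1},\ldots,u_{n}$ are algebraically independent over the residue field of $\Omega$. The residue field of $K(x,\xi)$ is purely transcendental over that of $K(x)$. Hence $(x,\xi)$ is central whenever $x$ is.

Say that $h\in\Omega(X)$ is \emph{regular on the open ball} $B^{-}(x,r)$ if $h=p/q$ with $|q(x)|=|q|_{x,r}$. Such functions form a ring. For $x'\in B^{-}(x,r)$, Taylor's formula gives $|q(x')|=|q(x)|$ and
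\begin{equation}\label{schwarz}
\max\big(|h(x)|,\,r|\nabla h(x)|\big)\leq|h|_{x,r},\qquad
|h(x')-h(x)|\leq|h|_{x,r}\frac{|x'-x|}{r}.
\end{equation}
If moreover $|h(x)|=|h|_{x,r}\neq0$, then $1/h$ is regular on $B^{-}(x,r)$ too.

\begin{lemma}\label{mvt}
{\rm (Mean value inequality)} Let $h\in\Omega(X)$ and $x\in\Omega^{n}$.

{\rm (1)} Suppose $|\nabla h|_{x,r}\leq1$ for $r_{0}\leq r\leq r_{1}$, and let $a\in\Omega$. If the inequality $|h-a|_{x,r}\leq r$ holds for $r=r_{0}$, then it holds for all these $r$.

{\rm (2)} If $|\nabla h|_{x,r}\leq1$ for all $r\leq r_{1}$, then there is a unique $a\in\Omega$ with $|h-a|_{x,r}\leq r$ for all $r\leq r_{1}$. If $h=p/q$ and $\alpha$ is of least length with $q_{\alpha}(x)\neq0$, then $a=p_{\alpha}(x)/q_{\alpha}(x)$.
\end{lemma}

\begin{proof}
For all but finitely many $r$, the numerator and the denominator of $h-a$ each have a single dominant homogeneous part at $x$, say of degrees $i$ and $j$. If $i\neq j$, then $|i-j|=1$ and Euler's identity yields
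$$ |h-a|_{x,r}=\Big|\sum_{k}(X_{k}-x_{k})\,\partial_{k}h\Big|_{x,r}\leq r. $$
On an interval where $i=j$, the left side is constant. This proves (1).

For (2), let $h\neq0$ and let $h^{0}$ be the quotient of the lowest homogeneous parts of $p$ and $q$ at $x$, of degree $k$. If $h^{0}$ is not constant, then $|\nabla h|_{x,r}$ is a non-zero multiple of $r^{k-1}$ for small $r$, so $k\geq1$. Thus in every case, with $a$ as stated, $h-a$ is zero or has positive order at $x$. By the first paragraph, $|h-a|_{x,r}\leq r$ for small $r$, and (1) applies.
\end{proof}

We call the element $a$ in (2) the \emph{value} $h(x)$. Let $\cL_{n}$ be the set of $F\in K(X)$ such that $|\nabla F(\xi)|\leq1$ for all generic central points $\xi$, in all $(\Omega,O)$. Define $\cL_{n}^{\loc}$ by the same condition for $\xi\in O^{n}$ only.

\begin{proposition}\label{lip}
{\rm (1)} Each $F\in\cL_{n}^{\loc}$ has a value $F(x)\in K(x)$ at every admissible point $x$. It is given by one quotient of polynomials on each member of a finite partition of $\mathbb{A}^{n}$ into locally closed subvarieties. We have
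\begin{equation}\label{lipineq}
|F(x)-F(x')|\leq|x-x'|
\end{equation}
for central $x,x'\in O^{n}$, and for all central $x,x'$ if $F\in\cL_{n}$.

{\rm (2)} The set $\cL_{n}^{\loc}$ is a ring containing $K[X]$, and $F\mapsto F(x)$ is a homomorphism. If $x\in O^{n}$ is central with residue $\bar{x}$, then $F(x)\in O$ has residue $F(\bar{x})$.

{\rm (3)} The elements of $\cL_{n}$, with their values at $K$-points, are precisely the Lipschitz rational functions on $K^{n}$.
\end{proposition}

\begin{proof}
Lemma~\ref{mvt}(2) applies at central points, with $r_{1}=1$ in the local case, because the Gauss points involved are generic and central. An admissible point $x$ is central for any valuation trivial on $K(x)$, and the formula for the value does not involve the valuation. Two points at distance $r$ define the same Gauss norm of radius $r$, whence~\eqref{lipineq}.

Taking $x'=0$ gives $|F(x)|\leq1$ for central $x\in O^{n}$, so $\cL_{n}^{\loc}$ is a ring. The value is the limit of $F$ in the norms $|\cdot|_{x,r}$ as $r\to0$, so it is additive and multiplicative. To compare residues, lift the residue field to a subfield of $O$ containing $K$, and apply~\eqref{lipineq} to $x$ and the lift of $\bar{x}$.

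A Lipschitz rational function has bounded partial derivatives, so it lies in $\cL_{n}$ by Lemma~\ref{central}(2). Conversely, if the difference quotients of $F\in\cL_{n}$ were unbounded on $K^{n}$, then Lemma~\ref{central}(3) would give two central points of $(K^{*})^{n}$ violating~\eqref{lipineq}.
\end{proof}

\section{Extension theorem}

We begin with the counterexample.

\begin{proposition}\label{counter}
Let $g\in K[T]$ be a non-constant polynomial without roots in $K$, and let $V\subset\mathbb{A}^{3}$ be the smooth surface $z\,g(xy)=1$.

{\rm (1)} The function $z^{2}$ is Lipschitz on $V(K)$ and has no Lipschitz rational extension to $K^{3}$.

{\rm (2)} For $0<|b|_{K}\leq1$, the functions $z^{2}/g(bz)$ are Lipschitz on $V(K)$ with a common constant. Each has a Lipschitz rational extension, and the least constant of such an extension is $C/|b|_{K}$, with $C>0$ independent of $b$.
\end{proposition}

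\begin{proof}
For central $t$ we have $|g(t)|=\max(1,|t|)^{\deg g}$, and $\deg g\geq2$. Hence $1/g$ is bounded on $K$ by Lemma~\ref{central}(3), and $1/g$ and $T^{2}/g$ are Lipschitz on $K$ by Proposition~\ref{lip}. In particular, $z$ is bounded on $V(K)$. This gives the assertions about constants on $V(K)$.

Let $h\in K(T)$ have no poles in $K$, and let $F$ be a $d$-Lipschitz rational function on $K^{3}$ equal to $h(z)$ on $V(K)$. We claim that $h$ is $d$-Lipschitz on all of $K$. If $z=1/g(u)$ with $u\in K$, then $(x,u/x,z)\in V$, and so
\begin{equation}\label{limit}
F(x,0,z)-h(z)\to0\quad\text{as }|x|_{K}\to\infty.
\end{equation}
By Proposition~\ref{lip}, the left side is given by a rational function on a Zariski dense open subset of $K^{2}$. Expand it in powers of $1/x$ with coefficients in $K(z)$. Since~\eqref{limit} holds for infinitely many $z$, only positive powers occur. So~\eqref{limit} holds for all but finitely many $z\in K$, and the claim follows.

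Taking $h=T^{2}$ proves (1). Taking $h=T^{2}/g(bT)$ proves (2), with $C$ the Lipschitz constant of $T^{2}/g$ on $K$.
\end{proof}

Now let $V\subset\mathbb{A}^{n}$ be any closed subvariety and $f$ a hereditarily rational function on $V(K)$. By noetherian induction, $f$ is a quotient of polynomials on the $K$-points of each member of a finite partition of $V$ into locally closed subvarieties. These formulas define $f(y)\in K(y)$ for every admissible $y\in V(\Omega)$. The result does not depend on the choices, and it commutes with $K$-embeddings and ultraproducts.

Let $s\in\Omega^{\times}$. We say that $y\in\Omega^{n}$ is \emph{$s$-accessible} (in $m$ steps) if there are valuation rings and points
$$ O_{0}\supseteq O_{1}\supseteq\cdots\supseteq O_{m}=O,\qquad y=x_{0},\,x_{1},\ldots,x_{m}\in\Omega^{n}, $$
such that each $x_{j}$ is $O_{j}$-central and
$$ |x_{j+1}-x_{j}|_{j}<|s|_{j}\quad\text{for }j<m. $$
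Here $|\cdot|_{j}$ is the valuation of $\Omega$ with ring $O_{j}$. Then $y$ is admissible and $|x_{m}-y|<|s|$, so the Gauss point of $B(y,|s|)$ is central.

Accessibility in $m$ steps persists when $m$ or $|s|$ is increased, and under valued extensions and ultraproducts. It also persists when $O$ is replaced by a coarsening $O'$: stop the chain at the first $j$ with $O_{j}\subseteq O'$, and replace $O_{j}$ by $O'$.

\begin{theorem}\label{main}
{\rm (Extension theorem)} A function $f:V(K)\to K$ extends to a Lipschitz rational function on $K^{n}$ if and only if it is hereditarily rational and satisfies the following condition. For every $(\Omega,O)$, every $s\in\Omega^{\times}$ and all $s$-accessible points $y,y'\in V(\Omega)$,
\begin{equation}\tag{$*$}
|y-y'|\leq|s|\quad\Longrightarrow\quad|f(y)-f(y')|\leq|s|.
\end{equation}
It suffices to test the points accessible in $n+1$ steps.
\end{theorem}

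Necessity follows from Proposition~\ref{lip}. Indeed, if $F\in\cL_{n}$ extends $f$, then $f$ is hereditarily rational and $F(y)=f(y)$ at all admissible points of $V$. In a chain, both $x_{j}$ and $x_{j+1}$ are $O_{j}$-central, so $|F(x_{j+1})-F(x_{j})|_{j}<|s|_{j}$. Hence $|f(y)-F(x_{m})|<|s|$. Applying~\eqref{lipineq} to the ends of two chains gives $(*)$. Sufficiency will be proved in Section~7.

\begin{remark}
It is not enough to test central points. On the surface of Proposition~\ref{counter} they satisfy $|z|\leq1$, so $z^{2}$ passes that test. To see $(*)$ fail, take $x,z\in\Omega$ with $|x|>|z|^{k}>1$ for all $k\geq1$, and let $O_{0}=O[z]$. For $t=z$ and $t=z+1$, choose $u$ with $g(u)=1/t$. Then $(x,u/x,t)$ is $O_{0}$-central, and it is $1$-accessible through the central point $(x,0,t)$. These two points of $V$ are at distance $1$, while the values differ by $2z+1\notin O$.
\end{remark}

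We now draw some consequences. The first holds because $(*)$ involves only two points.

\begin{corollary}\label{pairs}
Let $V$ be a finite union of closed subvarieties $V_{i}$. A function on $V(K)$ has a Lipschitz rational extension if and only if each of its restrictions to $V_{i}(K)\cup V_{j}(K)$ has one. \qed
\end{corollary}

Call a function $f:V(\Kb)\to\Kb$ \emph{geometrically Lipschitz} if it is Lipschitz and agrees on a Zariski dense open subset of $V$ with a rational function defined over $K$. Over $\Kb$, the Zariski closure of a constructible set equals its topological closure. So the graph of $f$ is the set of $\Kb$-points of a closed $K$-subvariety $W\subset\mathbb{A}^{n+1}$. The projection $W\to V$ is bijective, and hence an isomorphism over each member of a finite partition of $V$. Thus $f$ maps $V(K)$ to $K$ and is hereditarily rational there.

\begin{corollary}\label{geom}
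The restriction to $V(K)$ of a geometrically Lipschitz function extends to a Lipschitz rational function on $K^{n}$.
\end{corollary}

\begin{proof}
The Zariski closure in $\mathbb{P}^{n}$ of the set of secant directions of $W$ misses the vertical direction. It contains the reduction of the direction of any secant of $W(\Omega)$. Hence $|f(y)-f(y')|\leq|y-y'|$ for all admissible $y,y'\in V(\Omega)$.
\end{proof}

For example, a Lipschitz rational function on a complex algebraic set $Z\subset\mathbb{C}^{n}$ has a Lipschitz extension whose real and imaginary parts are rational on $\mathbb{R}^{2n}$. Indeed, the underlying real variety has complexification $Z\times\bar{Z}$, with $\bar{Z}$ the conjugate variety, and both parts are Lipschitz on it.

\begin{corollary}\label{smooth}
If $V(K)$ is bounded and consists of smooth points of $V$, then every Lipschitz hereditarily rational function on $V(K)$ extends to a Lipschitz rational function on $K^{n}$.
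\end{corollary}

\begin{proof}
Let $y\in V(\Omega)$ be central. Then $|y|\leq1$ by Lemma~\ref{central}(2), and the residue $\bar{y}$ is admissible, so it is a smooth point of $V$. Choose a coordinate projection $\pi$ which is \'etale at $\bar{y}$. By Hensel's lemma, $\pi$ maps the set $\Delta$ of points of $V(\Omega)$ with residue $\bar{y}$ isometrically onto $B^{-}(\pi(y),1)$. Moreover, each $z\in\Delta$ is rational over the henselization of any field which contains $K(\pi(z))$ and whose residue field contains $K(\bar{y})$.

We claim that $|f(y)-f(y')|\leq r:=|y-y'|$ for distinct central $y,y'\in V(\Omega)$. If the pair $(y,y')$ is central, this is Lemma~\ref{central}(2). In general, there is $z\in V$ within distance $r$ of both points such that $(y,z)$ and $(y',z)$ are central. Take a $K$-point if $r=1$, and otherwise the point of $\Delta$ over the Gauss point of $B(\pi(y),r)$. The claim follows.

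Given a chain starting at $y_{0}=x_{0}\in V(\Omega)$, we construct $O_{j}$-central points $y_{j}\in V(\Omega)$ with $|y_{j}-x_{j}|_{j}<|s|_{j}$ and $|y_{j+1}-y_{j}|_{j}<|s|_{j}$. If $|s|_{j}>1$, let $y_{j+1}$ be any point of $V(K)$. Otherwise form $\pi$ and $\Delta$ for $y_{j}$ and $O_{j}$, and let $y_{j+1}\in\Delta$ lie over $\pi(x_{j+1})$. Adjoining it to $K(x_{j+1})$ does not change the $O_{j}$-residue field, so it is $O_{j+1}$-central. By the claim, the central point $y_{m}$ satisfies $|y_{m}-y_{0}|<|s|$ and $|f(y_{m})-f(y_{0})|<|s|$. The claim now gives $(*)$.
\end{proof}

\section{Approximation by a rational function}

The next lemma combines Galois averaging with an argument of the type used in Ribenboim's approximation theorem~\cite{R}.

\begin{lemma}\label{galois}
Let $E\subset\Omega$ be a subfield, $a\in\Omega$ and $s\in\Omega^{\times}$. Suppose that $|\tau a-a|'\leq|s|'$ whenever $O'\supseteq O$ is a coarsening and $\tau$ is an $E$-automorphism of an algebraically closed valued extension of $(\Omega,O')$ with $|\tau s|'=|s|'$. Then $|a-g|\leq|s|$ for some $g\in E$.
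\end{lemma}

\begin{proof}
We may assume $O\neq\Omega$, for otherwise $g=0$ will do. Algebraically closed non-trivially valued fields eliminate quantifiers in the two-sorted language with a sort for the value group (see~\cite[Section~2.1]{HHM}). So any $E$-embedding of a subfield which preserves the values $|\cdot|'$ extends to an automorphism $\tau$ as above.

Suppose $|a-g|>|s|$ for all $g$ in the algebraic closure $\overline{E}$. In an extension of $\Omega$, choose $b$ with $|s|<|b|<|a-g|$ for all such $g$. Then $a\mapsto a+b$ defines a value preserving embedding of $\overline{E}(a)$, contrary to the hypothesis. Thus $B(a,|s|)$ meets $\overline{E}$. Every element of this ball satisfies the hypothesis, so we may assume that $a$ lies in a finite Galois extension $E'$ of $E$.

Let $\sigma\in\operatorname{Gal}(E'/E)$. The quotients $|\sigma h|/|h|$, $h\in E'^{\times}$, form a group. Coarsen the valuation by its convex hull. Then $\sigma$ preserves the coarsened values, so the hypothesis gives $h_{\sigma}\in E'^{\times}$ with
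$$ |\sigma h_{\sigma}|\leq|h_{\sigma}|,\qquad|\sigma h_{\sigma}|\,|\sigma a-a|\leq|s|\,|h_{\sigma}|. $$
Taking a power and dividing by an element of $E$, we arrange that $|h_{\sigma}|=1$. Put $h=(1+\sum_{\sigma}n_{\sigma}/h_{\sigma})^{-1}$, with integers $n_{\sigma}$ chosen so that there is no cancellation of leading terms in any conjugate of the sum. Then $|h|=1$, and $|\sigma h|\leq1$ and $|\sigma h||\sigma a-a|\leq|s|$ for all $\sigma$. By Newton's identities in the residue field, $|\Tr h^{k}|=1$ for some $k\geq1$. The element $g=\Tr(h^{k}a)/\Tr(h^{k})$ is as required.
\end{proof}

From here to the end of Section~7, $V(K)\neq\emptyset$ and $f$ is a hereditarily rational function satisfying $(*)$ for points accessible in $n+1$ steps.

\begin{proposition}\label{approx}
There is $G\in K(X)$ such that
$$ |G-f(y)|_{y,|s|}\leq|s| $$
whenever $y\in V(\Omega)$ is $s$-accessible in $n$ steps.
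\end{proposition}

\begin{proof}
An \emph{$m$-datum} is a tuple $(\Omega,O,y,s)$ such that $\Omega\supset K(X)$, the point $X$ is central, $y\in V(\Omega)$ is $s$-accessible in $m$ steps, and $|X-y|\leq|s|$. Say that $g\in K(X)$ \emph{fits} it if $|g-f(y)|\leq|s|$. An ultraproduct of $m$-data is an $m$-datum.

\emph{Step 1. Every $(n+1)$-datum is fitted by some $g$.} Let $O'$ and $\tau$ be as in Lemma~\ref{galois}, with $E=K(X)$. For $O'$, the points $y$ and $\tau y$ are $s$-accessible and lie within distance $|s|'$ of $X$. So $|\tau f(y)-f(y)|'\leq|s|'$ by $(*)$, and the lemma applies.

\emph{Step 2. For each central valuation ring $\nu$ of $K(X)$, some $g_{\nu}$ fits all $(n+1)$-data with $O\cap K(X)=\nu$.} There are $g_{1},\ldots,g_{k}$ such that each of these data is fitted by some $g_{i}$, since otherwise an ultraproduct would contradict Step~1. Suppose each $g_{i}$ fails on a datum $(\Omega_{i},O_{i},y_{i},s_{i})$. Amalgamate these valued fields over $(K(X),\nu)$. Choose $i$ with $|s_{i}|$ least, and $g_{j}$ fitting the $i$-th datum. By $(*)$ we have $|f(y_{i})-f(y_{j})|\leq|s_{j}|$. So $g_{j}$ fits the $j$-th datum, a contradiction.

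\emph{Step 3. For every $n$-datum there is $b\in\nu$ with $|g_{\nu}-f(y)|\leq|bs|$.} Otherwise $|g_{\nu}-f(y)|'>|s|'$ for the coarsening $O'=\bigcup_{b\in\nu}bO$. Choose $t\in\Omega$ with $|s|'<|t|'<|g_{\nu}-f(y)|'$. Since $O'\supset\nu$, there is a valuation ring $O''\subseteq O'$ of $\Omega$ with $O''\cap K(X)=\nu$. The point $y$ is $t$-accessible for $O'$ in $n$ steps, and $|X-y|'<|t|'$. Appending $O''$ and $X$ to the chain shows that $(\Omega,O'',y,t)$ is an $(n+1)$-datum. It is not fitted by $g_{\nu}$, contrary to Step~2.

\emph{Step 4.} By ultraproducts again, finitely many $b_{1},\ldots,b_{k}\in\nu$ suffice in Step~3. Put $w_{\nu}=1/N(1,b_{1},\ldots,b_{k})$. Then $|w_{\nu}|\leq1$ for all central valuations, with equality for $\nu$, and
$$ |w_{\nu}|\,|g_{\nu}-f(y)|\leq|s|\quad\text{for every $n$-datum.} $$
By compactness, there is a finite tuple $w=(w_{\nu_{i}})$ with $|w|=1$ for all central valuations of $K(X)$. By~\eqref{norm}, the function
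$$ G=\sum_{i}g_{\nu_{i}}\,w_{\nu_{i}}N_{i}(w)/N(w) $$
fits every $n$-datum. It remains to identify $X$ with the Gauss point of $B(y,|s|)$.
\end{proof}

\section{Separation of points}

For scheme points $p,q$ of $\mathbb{A}^{m}$, write $p\leadsto q$ if some central valuation of $K(p)$, possibly trivial, has centre $q$. The following is a valuative form of the theorem that closed constructible sets are zero sets of regulous functions (\cite[Th\'eor\`eme~6.4]{FHMM}; see~\cite[Section~12]{N1} for Henselian fields). As in those papers, the proof rests on inequalities of \L{}ojasiewicz type.

\begin{proposition}\label{separate}
Let $p,q\in\mathbb{A}^{m}$ have admissible residue fields. If there is no sequence $p\leadsto\cdots\leadsto q$, then some $\Theta\in\cL_{m}^{\loc}$ satisfies $\Theta(p)=0$ and $\Theta(q)\neq0$.
\end{proposition}

\begin{proof}
We use induction on the dimension of the closure $Y$ of $p$. If $q\notin Y$, a polynomial will do. Let $q\in Y$, and let $\Sigma$ be the singular locus of $Y$. For each $z\in Y\setminus\Sigma$, a regular system of parameters gives a valuation of $K(p)$ with centre $z$ and residue field $K(z)$. Hence $q\in\Sigma$. Using forms $N$, choose polynomials $g$ and $h$ whose admissible zeros are the admissible points of $Y$ and of $\Sigma$, respectively.

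The central valuations of $K(p)$ with centre in $\Sigma$ form a compact set. The induction hypothesis applies to the centre of each of them. By Proposition~\ref{lip}(2), it gives a function $\Theta'$ with $\Theta'(q)\neq0$ and $|\Theta'(p)|<1$ for that valuation. A finite product $\Theta_{0}$ of such functions therefore satisfies
$$ \Theta_{0}(q)\neq0,\qquad\Theta_{0}(z)=0\ \text{ whenever }p\leadsto z\in\Sigma. $$

In the rest of the proof, functions are evaluated at generic central points $\xi\in O^{m}$. We claim that, for some $M_{0}$,
\begin{equation}\label{loj}
|\Theta_{0}|=1\ \text{ and }\ |h|<1\quad\Longrightarrow\quad|h|^{M_{0}}\leq|g|.
\end{equation}
If not, compactness gives a point with $|\Theta_{0}|=1$, $|h|<1$ and $|g|<|h|^{k}$ for all $k$. The centre $z$ of $O[1/h]$ then lies in $Y\setminus\Sigma$, and $O$ induces a central valuation of $K(z)$ whose centre $z'$ lies in $\Sigma$. Composing it with the valuation of $K(p)$ mentioned above gives $p\leadsto z'$. So $\Theta_{0}(z')=0$, which contradicts $|\Theta_{0}|=1$.

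Put $M=2M_{0}+1$ and $\chi=g^{L}/N(g,h^{M})$. Then $|\chi|\leq1$ and
$$ \nabla\chi=\frac{Lg^{L-1}N_{2}(g,h^{M})}{N(g,h^{M})^{2}}\,\big(h^{M}\nabla g-g\nabla(h^{M})\big). $$
Therefore $|\nabla\chi|\leq|h|^{M-1}/\max(|g|,|h|^{M})^{2}$, and by~\eqref{loj} this is at most $1$ wherever $|\Theta_{0}|=1$. At an arbitrary $\xi$, apply this to the coarsening $O[1/\Theta_{0}]$. We get $|\Theta_{0}^{k}\nabla\chi|\leq1$ for some $k$, and by compactness one $k$ serves for all $\xi$. Hence $\Theta=\Theta_{0}^{k}\chi$ lies in $\cL_{m}^{\loc}$.

Since $\mathbb{A}^{m}$ is smooth, both $p$ and $q$ are centres of generic central points. At the first, $|g|<1=|h|$, so $|\Theta|<1$. At the second,~\eqref{loj} gives $|\chi|=1$, so $|\Theta|=1$. Thus $\Theta(p)=0\neq\Theta(q)$.
\end{proof}

\section{Critical radii}

Fix $G=P/Q$ as in Proposition~\ref{approx}, with $P,Q\in K[X]$. Call a ball $B(x,r)$ \emph{good} if $|G-a|_{x,r}\leq r$ for some $a\in\Omega$, and \emph{bad} otherwise. Call the pair $(x,r)$ \emph{critical} if $B(x,r')$ is bad for all $r'<r$ close to $r$.

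For $i\geq0$, let $\mathcal{S}_{i}$ be the list consisting of the polynomials of two kinds:
$$ Q_{\alpha}Q_{\beta}\ \ (|\alpha|+|\beta|=i),\qquad P_{\alpha}Q_{\beta}-P_{\beta}Q_{\alpha}\ \ (|\alpha|+|\beta|=i+1). $$
Put
$$ c_{i}(x)=\max_{S\in\mathcal{S}_{i}}|S(x)|,\qquad\mu(x,r)=\max_{i}c_{i}(x)r^{i}. $$
The first kind contributes exactly $|Q|_{x,r}^{2}$ to $\mu$, and
\begin{equation}\label{good}
B(x,r)\text{ is good}\quad\Longleftrightarrow\quad\mu(x,r)=|Q|_{x,r}^{2}.
\end{equation}
Indeed, the second kind is unchanged when $P$ is replaced by $P-aQ$, which gives one implication. For the other, take $a=P_{\beta}(x)/Q_{\beta}(x)$, where $\beta$ realizes $|Q|_{x,r}$.

Consider the members $S\in\mathcal{S}_{i}$, $i\geq0$, with $|S(x)|r^{i}=\mu(x,r)$. By~\eqref{good}, the pair $(x,r)$ is critical if and only if those with the least index $i$ are all of the second kind. So criticality depends only on which members realize $\mu(x,r)$.

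The partial derivatives of the members of $\mathcal{S}_{i}$ are integer combinations of members of $\mathcal{S}_{i+1}$. Hence
\begin{equation}\label{Sbound}
|S|_{x,r}\,r^{i}\leq\mu(x,r)\quad\text{for }S\in\mathcal{S}_{i}.
\end{equation}
Also, if $D$ is the last index with a non-zero member, then $\mathcal{S}_{D}$ consists of constants and $c_{D}=1$.

We next express the breaks of $\mu(x,\cdot)$ by rational functions. Let $\hat{c}_{0}(x),\ldots,\hat{c}_{D}(x)$ be the least log-concave majorant of the $c_{i}(x)$, that is, their Newton polygon. Put $e=D!$. For $0\leq k\leq D$, list all products $S_{1}\cdots S_{e}$ with $S_{j}\in\mathcal{S}_{i_{j}}$ and $\sum i_{j}=ek$. The largest of their values at $x$ is $\hat{c}_{k}(x)^{e}$, because the length of each edge of the polygon divides $e$. Substitute each list, padded with zeros, into one form $N$, and put $\ell=eL$. We obtain non-zero polynomials $H_{k}\in K[X]$ with
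$$ |H_{k}(x)|=\hat{c}_{k}(x)^{\ell}\quad\text{for all central }x. $$
For $1\leq k\leq D$ put
$$ U_{k}=\{H_{k-1}H_{k}\neq0\},\qquad\rho_{k}=H_{k-1}/H_{k},\qquad r_{k}(x)=|\rho_{k}(x)|^{1/\ell}. $$
For a generic central $\xi$, every break of $\mu(\xi,\cdot)$ is one of the $r_{k}(\xi)$.

Let $x\in U_{k}$ be central and $r=r_{k}(x)$. For $j=k-1$ and $j=k$ we have $\mu(x,r)=\hat{c}_{j}(x)r^{j}$, so~\eqref{Sbound} gives $|H_{j}|_{x,r}=|H_{j}(x)|$. Consequently $B^{-}(x,r)\subset U_{k}$, the function $\rho_{k}$ is regular on this ball, and
\begin{equation}\label{rho}
|\rho_{k}|_{x,r}=r^{\ell},\qquad|\rho_{k}(x')/\rho_{k}(x)-1|<1\ \text{ for }x'\in B^{-}(x,r).
\end{equation}

\begin{proposition}\label{cutoff}
For each $k$ there is $\psi_{k}\in K(X)$ such that, at every generic central point $\xi$:

{\rm (a)} $|\psi_{k}(\xi)|\leq1$ and $|\nabla\psi_{k}(\xi)|\leq1/r_{k}(\xi)$;

{\rm (b)} $r_{k}(\xi)\,|\psi_{k}(\xi)|\leq|\xi-y|$ for all $y\in V(K)$;

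{\rm (c)} $|\psi_{k}(\xi)|=1$ if $(\xi,r_{k}(\xi))$ is critical.
\end{proposition}

Fix $k$ and write $U$, $\rho$, $r(x)$ for $U_{k}$, $\rho_{k}$, $r_{k}(x)$. Let $A$ be the ring of those $a\in K(X)$ which, for every central $x\in U$, are regular on $B^{-}(x,r(x))$ with $|a|_{x,r(x)}\leq1$. A central $x\in U$ defines a prime ideal
$$ \fp(x)=\{a\in A:\ |a(x)|<1\}. $$
The fraction field $\kappa(x)$ of $A/\fp(x)$ is a subfield of the residue field of $K(x)$.

\begin{lemma}\label{lift}
Let $x\in U$ be central.

{\rm (1)} The ideal $\fp(x)$ determines whether $(x,r(x))$ is critical.

{\rm (2)} Let $\nu$ be a central valuation ring of $\kappa(x)$ containing $A/\fp(x)$, with centre $\mathfrak{q}\subset A$. After enlarging $\Omega$, there are a point $x^{\dagger}\in B^{-}(x,r(x))$ and a valuation ring $O^{\dagger}\subseteq O$ with respect to which $x^{\dagger}$ is central and $\fp(x^{\dagger})=\mathfrak{q}$.
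\end{lemma}

\begin{proof}
Let $w$ be a tuple in $K(X)$ such that, for each central $z\in U$, its entries are regular on $B^{-}(z,r(z))$ with Gauss norms at most $|w(z)|\neq0$. By~\eqref{norm}, $1/N(w)$ is then regular on these balls, with Gauss norm $|w(z)|^{-L}$.

By~\eqref{Sbound} and~\eqref{rho}, this applies to the tuple of all $S^{\ell}\rho^{i}$, $S\in\mathcal{S}_{i}$, $i\leq D$. So $(S^{\ell}\rho^{i})^{L}/N(w)\in A$. This element lies outside $\fp(x)$ exactly when $S$ realizes $\mu(x,r(x))$, which proves (1).

Given polynomials $p,q\in K[X]$ with $q\neq0$, it also applies to the tuple of all non-zero $p_{\gamma}^{\ell}\rho^{|\gamma|}$ and $q_{\gamma}^{\ell}\rho^{|\gamma|}$. So $q^{\ell L}/N(w)$ and $pq^{\ell L-1}/N(w)$ lie in $A$. Writing $r=r(x)$, we deduce:
\begin{equation}\label{residue}
\text{if }|p|_{x,r}\leq|q|_{x,r}=|q(x)|,\text{ then }p(x)/q(x)\text{ has residue in }\kappa(x).
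\end{equation}

Adjoin to $\Omega$ an element $\varepsilon$ with $|\varepsilon|<1$ larger than every value $<1$ of $\Omega$, and then a tuple $u$ with algebraically independent residues $\bar{u}$. Put $x^{\dagger}=x+\varepsilon su$, where $s$ lies in the original field and $|s|=r$. In the expansion
$$ p(x^{\dagger})=\sum_{\alpha}p_{\alpha}(x)(\varepsilon s)^{|\alpha|}u^{\alpha}, $$
the dominant indices are those of least length among the $\alpha$ realizing $|p|_{x,r}$. Suppose $|p(x^{\dagger})|=|q(x^{\dagger})|$. Then $|p|_{x,r}=|q|_{x,r}$, and the dominant indices of $p$ and $q$ have the same length. Fix a dominant index $\beta$ of $q$. The residue of $p(x^{\dagger})/q(x^{\dagger})$ is a rational function of $\bar{u}$, whose coefficients are residues of $p_{\alpha}(x)/q_{\beta}(x)$ and $q_{\alpha}(x)/q_{\beta}(x)$ with $|\alpha|=|\beta|$. They lie in $\kappa(x)$ by~\eqref{residue}. So the residue field of $K(x^{\dagger})$ is contained in $\kappa(x)(\bar{u})$.

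The Gauss extension of $\nu$ to $\kappa(x)(\bar{u})$ is central. Extend it to the whole residue field of $O$, and let $O^{\dagger}\subseteq O$ be its inverse image. Then $x^{\dagger}$ is $O^{\dagger}$-central. For $a\in A$, the elements $a(x^{\dagger})$ and $a(x)$ have the same $O$-residue by~\eqref{schwarz}. Hence $\fp(x^{\dagger})=\mathfrak{q}$ for $O^{\dagger}$.
\end{proof}

Let $\widetilde{A}$ be the ring of functions $\Theta\circ a$ on the admissible points of $U$, where $m\geq1$, $a\in A^{m}$ and $\Theta\in\cL_{m}^{\loc}$. Each $\psi\in\widetilde{A}$ is given by rational formulas on a finite partition of $U$. For central $x\in U$ and central $x'\in B^{-}(x,r(x))$, Proposition~\ref{lip} and~\eqref{schwarz} give
\begin{equation}\label{psi}
|\psi(x)|\leq1,\qquad|\psi(x')-\psi(x)|\leq|x'-x|/r(x).
\end{equation}

\begin{lemma}\label{key}
Let $\xi$ be a generic central point such that $(\xi,r(\xi))$ is critical, and let $y$ be an admissible point of $V\cap U$. Then some $\psi\in\widetilde{A}$ satisfies $\psi(y)=0$ and $|\psi(\xi)|=1$.
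\end{lemma}

\begin{proof}
Regard $y$ as central for a valuation ring $O_{0}\supset K(y)$, and suppose there is no such $\psi$. By Proposition~\ref{separate}, for each finite tuple $a$ in $A$ there is a sequence of relations $\leadsto$ in $\operatorname{Spec}K[a]$ from $\fp(y)\cap K[a]$ to $\fp(\xi)\cap K[a]$. Each non-trivial step lowers the dimension, so we may use exactly $n$ steps. Take the ultraproducts of the valuation rings involved, along an ultrafilter on the finite subsets of $A$ which contains all final segments. We obtain primes
$$ \fp(y)=\fp_{0}\subseteq\fp_{1}\subseteq\cdots\subseteq\fp_{n}=\fp(\xi) $$
of $A$ such that $\fp_{j+1}$ is the centre of a central valuation of the fraction field of $A/\fp_{j}$.

Lemma~\ref{lift}(2), applied $n$ times, gives rings $O_{0}\supseteq\cdots\supseteq O_{n}$ and $O_{j}$-central points $x_{j}$, with $x_{0}=y$, such that
$$ \fp(x_{j})=\fp_{j},\qquad|x_{j+1}-x_{j}|_{j}<|\rho(x_{j})|_{j}^{1/\ell}. $$
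Choose $s$ with $s^{\ell}=\rho(y)$. By~\eqref{rho}, $\rho(x_{j})/\rho(y)$ is a unit of $O_{j}$, so the last bound equals $|s|_{j}$. We now work with the valuation of $O_{n}$. If
$$ |s|\max_{j}|x_{j+1}-x_{j}|<|s'|^{2}<|s|^{2}, $$
the same chain shows that $y$ is $s'$-accessible in $n$ steps. Then the ball $B(x_{n},|s'|)=B(y,|s'|)$ is good by Proposition~\ref{approx}. Since $r(x_{n})=|s|$, the pair $(x_{n},r(x_{n}))$ is not critical. This contradicts Lemma~\ref{lift}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cutoff}]
Let $\xi$ be as in Lemma~\ref{key}. Among the $\psi\in\widetilde{A}$ with $|\psi(\xi)|=1$, choose one for which the Zariski closure in $U$ of
$$ \{y\in(V\cap U)(K):\ \psi(y)\neq0\} $$
is minimal. This closure is empty. Otherwise the generic point of one of its components would be admissible, and multiplying $\psi$ by the function from Lemma~\ref{key} would make the closure smaller.

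The valuations of $K(X)$ given by such points $\xi$ form a compact set. So there are finitely many elements of $\widetilde{A}$, all vanishing on $(V\cap U)(K)$, such that at each $\xi$ one of them is a unit. Substitute them into a form $N$, and let $\psi_{k}\in K(X)$ be the value of the resulting function at the generic point $X$. (Take $\psi_{k}=0$ if there is no such $\xi$.) Then (c) holds.

Now let $\xi$ be any generic central point. For (a), apply~\eqref{psi} to $\xi$ and the Gauss point of a small ball about $\xi$, and use~\eqref{schwarz}. Assertion (b) is clear if $|\xi-y|\geq r(\xi)$. Otherwise $y\in U$, and it follows from~\eqref{psi}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

For a generic central point $\xi$ put
$$ \delta=\delta(\xi)=\max_{k}\,r_{k}(\xi)\,|\psi_{k}(\xi)|, $$
with $\delta=0$ if $D=0$. Then $\delta\leq|\xi-y|$ for all $y\in V(K)$.

We claim that \emph{every ball $B(\xi,r)$ with $r\geq\delta$ is good}. By Proposition~\ref{approx}, a ball containing a point of $V(K)$ is good, so the bad radii are bounded above. By~\eqref{good} they form a finite union of open intervals. If this set is non-empty, let $r^{*}$ be its supremum. The quotient $\mu(\xi,r)/|Q|_{\xi,r}^{2}$ exceeds $1$ just to the left of $r^{*}$, and equals $1$ for $r\geq r^{*}$. The exponent of $|Q|_{\xi,r}$ does not decrease with $r$, so $\mu(\xi,\cdot)$ has a break at $r^{*}$. Thus $r^{*}=r_{k}(\xi)$ for some $k$, and $(\xi,r^{*})$ is critical. Proposition~\ref{cutoff}(c) gives $\delta\geq r^{*}$, as claimed.

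On a good ball we have $|\nabla G|_{\xi,r}\leq1$. If all $\psi_{k}$ vanish, then all balls about $\xi$ are good, so $G\in\cL_{n}$, and $G$ extends $f$ by Proposition~\ref{approx}. Assume from now on that some $\psi_{k}$ is non-zero, so that $\delta>0$ at every $\xi$. Put
$$ \sigma=N(\rho_{1}\psi_{1}^{\ell},\ldots,\rho_{D}\psi_{D}^{\ell}),\qquad t=\ell L. $$
By~\eqref{schwarz}, \eqref{rho} and Proposition~\ref{cutoff}(a), $|\nabla(\rho_{k}\psi_{k}^{\ell})(\xi)|\leq\delta^{\ell-1}$. Therefore
$$ |\sigma(\xi)|=\delta^{t},\qquad|\nabla\sigma(\xi)|\leq\delta^{t-1}. $$
For $|\alpha|\leq\deg Q$ define
$$ w_{\alpha}=Q_{\alpha}^{t}\,\sigma^{|\alpha|},\qquad v_{\alpha}=P_{\alpha}Q_{\alpha}^{t-1}\sigma^{|\alpha|},\qquad F=\frac{\sum_{\alpha}v_{\alpha}N_{\alpha}(w)}{N(w)}, $$
where $N$ is now a form in variables indexed by $\alpha$, and the $N_{\alpha}$ are its normalized partial derivatives from~\eqref{norm}. We show that $F$ is the required extension.

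Fix $\xi$. On the local ring of $\Omega[X]$ at $\xi$ consider the submultiplicative seminorm
$$ \|h\|=\max\big(|h(\xi)|,\,\delta|\nabla h(\xi)|\big). $$
On polynomials it is at most $|\cdot|_{\xi,\delta}$, and $\|\sigma\|=\delta^{t}$. If $\|h\|=|h(\xi)|\neq0$, then $\|1/h\|=1/\|h\|$. Since $B(\xi,\delta)$ is good, there is $a\in\Omega$ with $|P-aQ|_{\xi,\delta}\leq\delta|Q|_{\xi,\delta}$. With $M=|Q|_{\xi,\delta}^{t}$ we obtain
$$ |w(\xi)|=M,\qquad\|w_{\alpha}\|\leq M,\qquad\|v_{\alpha}-aw_{\alpha}\|\leq\delta M. $$
By~\eqref{norm}, $\|1/N(w)\|=M^{-L}$ and
$$ F-a=\sum_{\alpha}(v_{\alpha}-aw_{\alpha})N_{\alpha}(w)/N(w). $$
Hence $\|F-a\|\leq\delta$. In particular $|\nabla F(\xi)|\leq1$, so $F$ is a Lipschitz rational function by Proposition~\ref{lip}.

Finally, let $y\in V(K)$, and choose $\xi$ with $r:=|\xi-y|<1$. Since $r\geq\delta$ and the intermediate balls are good, Lemma~\ref{mvt}(1) gives $|G-a|_{\xi,r}\leq r$. Also $|G-f(y)|_{\xi,r}\leq r$ by Proposition~\ref{approx}. Thus each of the differences
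$$ f(y)-a,\qquad a-F(\xi),\qquad F(\xi)-F(y) $$
has value at most $r$. As $f(y)-F(y)\in K$ and the valuation is trivial on $K$, we get $F(y)=f(y)$. \qed

\section{Lipschitz constants}

In this section $K$ is non-archimedean of equicharacteristic zero, with residue field $\Bbbk$, and $|\cdot|$ denotes the absolute value of $\Kb$. Gauss norms are taken with real radii, and~\eqref{schwarz} remains valid. For a geometrically Lipschitz function $f$, let $\Lip f$ be its least Lipschitz constant on $V(\Kb)$.

\begin{theorem}\label{sharp}
Let $f$ be a geometrically Lipschitz function on $V$ and $c=\Lip f$.

{\rm (1)} For every $d>c$, the restriction of $f$ to $V(K)$ extends to a $d$-Lipschitz rational function on $K^{n}$.

{\rm (2)} If $\Bbbk$ is not algebraically closed or the valuation is discrete, one can take $d=c$.

{\rm (3)} For every other $K$, the choice $d=c$ is impossible for the function $X^{2}$ on $\{-1,0,1\}\subset\mathbb{A}^{1}$.
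\end{theorem}

We may assume $\emptyset\neq V\neq\mathbb{A}^{n}$. Let $\delta(x)$ be the distance from $x\in\Kb{}^{n}$ to $V(\Kb)$. The next lemma is an algebraic form of Shepard's inverse distance weighting~\cite{Sh}, applied to generic linear sections of $V$.

\begin{lemma}\label{weights}
The distance $\delta(x)$ is always attained. There are finitely many polynomials $w_{i},v_{i}\in K[X]$ with the following property. If $x\in\Kb{}^{n}\setminus V$, $\delta=\delta(x)$, and $y\in V(\Kb)$ is a nearest point, then $M:=|w(x)|\neq0$ and
$$ |w_{i}|_{x,\delta}\leq M,\qquad|v_{i}-f(y)w_{i}|_{x,\delta}\leq c\,\delta M. $$
\end{lemma}

\begin{proof}
Let $u_{0},\ldots,u_{n-1}$ be linear forms on $\mathbb{A}^{n}$ whose coefficients $u$ are independent indeterminates. Give $\Kb(u)$ the Gauss absolute value, and extend it to an algebraic closure $\Omega$. The graph of $f$ is algebraic. So, by quantifier elimination, $f$ is $c$-Lipschitz on $V(\Omega)$, and $\delta(x)$ is also the distance from $x$ to $V(\Omega)$.

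Let $Z$ be an irreducible component of $V$, of dimension $p$. Put $\pi=(u_{1},\ldots,u_{p})$ and $\tilde{\pi}=(u_{0},\ldots,u_{p})$; both maps are finite on $Z$. Fix $x\in\Kb{}^{n}\setminus V$. First,
\begin{equation}\label{isom}
|\tilde{\pi}(z-x)|=|z-x|\quad\text{for all }z\in Z(\Omega).
\end{equation}
Indeed, the reduction of the direction of $z-x$ has transcendence degree at most $p$ over $\overline{\Bbbk}$. If it were annihilated by the reductions of $u_{0},\ldots,u_{p}$, their $(p+1)n$ coefficients would have transcendence degree at most $p+(p+1)(n-1)$, which is false.

Next, for each $y\in Z(\Kb)$ there is $z\in Z(\Omega)$ with
\begin{equation}\label{slice}
\pi(z)=\pi(x),\qquad|z-x|\leq r:=|y-x|.
\end{equation}
To see this, let $h$ be an equation of the hypersurface $\tilde{\pi}(Z-x)$. By~\eqref{isom}, $h(0)\neq0$ and $h$ has a zero of norm $r$. So some homogeneous part $h_{i}$, $i\geq1$, has a coefficient of absolute value at least $|h(0)|r^{-i}$. Since $\mathbb{Q}$ embeds in the residue field, there is $b\in\mathbb{Q}^{p+1}$ with $|h_{i}(b)|r^{i}\geq|h(0)|$. Then $h(Tb)$ has a root with $|T|\leq r$. This gives $z\in Z(\Omega)$ with $|z-x|\leq r$ and $\tilde{\pi}(z-x)\in\Omega b$. A linear change of $u_{0},\ldots,u_{p}$ over $\mathbb{Q}$ takes $b$ to the first basis vector. Such changes induce isometric $\Kb$-automorphisms of $\Kb(u)$, which extend isometrically to $\Omega$. One of them carries $z$ to a point satisfying~\eqref{slice}. Since $\pi$ has finite fibres, the distance from $x$ to $V$ is attained over $\Omega$, and hence over $\Kb$.

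For $x$ in a non-empty Zariski open subset of $\Omega^{n}$, the fibres $Z\cap\pi^{-1}(\pi(x))$ are reduced for all components $Z$. List their points as $y_{1},\ldots,y_{D}$, put $\lambda_{j}=u_{0}(x-y_{j})$, and write
$$ \prod_{j}(T+\lambda_{j})=\sum_{k=0}^{D}\Pi_{k}(x)T^{k}, $$
$$ \sum_{j}f(y_{j})\prod_{i\neq j}(T+\lambda_{i})=\sum_{k=1}^{D}kR_{k}(x)T^{k-1}. $$
By symmetry, $\Pi_{k}$ and $R_{k}$ are rational functions over $K(u)$. They are bounded on bounded sets, so they are polynomials. The zeros of $\Pi_{0}$ are the points $x'$ with $\tilde{\pi}(x')\in\tilde{\pi}(Z)$ for some $Z$. Hence, for $x\in\Kb{}^{n}\setminus V$, \eqref{isom} shows that $\Pi_{0}$ has no zero in $B^{-}(x,\delta)\subset\Omega^{n}$. So $|\Pi_{0}|$ is constant on that ball.

Let $x\in\Kb{}^{n}\setminus V$ lie in the open set above, and let $a=f(y)$ for a nearest point $y$. By~\eqref{isom} and~\eqref{slice}, $|\lambda_{j}|=|x-y_{j}|$ and $\min_{j}|\lambda_{j}|=\delta$. So $|f(y_{j})-a|\leq c|\lambda_{j}|$. The Newton polygon of the first polynomial gives
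\begin{equation}\label{Pi}
\max_{k\geq1}|\Pi_{k}(x)|\,\delta^{k}=|\Pi_{0}(x)|.
\end{equation}
The polynomial $\sum_{j}(f(y_{j})-a)\prod_{i\neq j}(T+\lambda_{i})$ has Gauss norm at most $c|\Pi_{0}(x)|$ at radius $\delta$. Therefore
\begin{equation}\label{R}
|R_{k}(x)-a\Pi_{k}(x)|\,\delta^{k}\leq c\,\delta\,|\Pi_{0}(x)|.
\end{equation}
The distance $\delta$ and the nearest points do not change when $x$ moves in $B^{-}(x,\delta)$. By continuity, \eqref{Pi} and~\eqref{R} hold on all of $\Kb{}^{n}\setminus V$.

Multiply all $\Pi_{k}$ and $R_{k}$ by a common denominator from $K[u]$. Let $\Pi_{k\beta},R_{k\beta}\in K[X]$ be their coefficients at the monomials $u^{\beta}$. At points of $\Kb{}^{n}$, absolute values are the maxima over these coefficients. With $e=D!$, and for $i=(k,\beta,\gamma)$ with $k\geq1$, put
$$ w_{i}=\Pi_{k\beta}^{e/k}\,\Pi_{0\gamma}^{e-e/k},\qquad v_{i}=R_{k\beta}\,\Pi_{k\beta}^{e/k-1}\,\Pi_{0\gamma}^{e-e/k}. $$
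By~\eqref{Pi} and~\eqref{R}, throughout the ball $B^{-}(x,\delta)\subset\Kb{}^{n}$ we have $|w|=M=(|\Pi_{0}(x)|/\delta)^{e}$ and $|v_{i}-aw_{i}|\leq c\delta M$. The Gauss norm of a polynomial is its supremum on this ball, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Number the polynomials of Lemma~\ref{weights} by $i=0,\ldots,m-1$. For a form $N$ to be chosen, put
$$ F=\sum_{i}v_{i}N_{i}(w)/N(w)\ \text{ on }K^{n}\setminus V,\qquad F=f\ \text{ on }V(K). $$
We shall find $\eta\in(0,1]$ such that, for $x\in K^{n}\setminus V$ with nearest point $y$,
\begin{equation}\label{eta}
F\text{ is regular on }B^{-}(x,\eta\delta),\qquad|F-f(y)|_{x,\eta\delta}\leq c\,\delta/\eta.
\end{equation}
This implies that $F$ is Lipschitz with constant $c/\eta^{2}$. Indeed, let $x,x'\in K^{n}$ have nearest points $y,y'$, and let $\delta(x)\geq\delta(x')$. If $|x-x'|<\eta\delta(x)$, apply~\eqref{schwarz}. Otherwise $\delta(x)$, $\delta(x')$ and $|y-y'|$ are at most $|x-x'|/\eta$, and we compare $F(x)$, $f(y)$, $f(y')$, $F(x')$ in turn.

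If $\Bbbk$ is not algebraically closed, let $N$ lift a form over $\Bbbk$ without non-trivial zeros. Then $|N(w(x))|=M^{L}$, and Lemma~\ref{weights} gives~\eqref{eta} with $\eta=1$.

Suppose $\Bbbk$ is algebraically closed. Since $K$ is Henselian and not algebraically closed, its value group is not divisible. Choose a prime $p$ and $\theta\in K^{\times}$ such that $|\theta|<1$ is not a $p$-th power in $|K^{\times}|$. For a power $L\geq m$ of $p$, put
$$ N(w)=\sum_{i=0}^{m-1}\theta^{i}w_{i}^{L},\qquad\eta=|\theta|^{m/L}. $$
At a $K$-point, the non-zero terms of $N$ have distinct absolute values. So $|N(w(x))|=\Lambda^{L}$, where $\Lambda=\max_{i}|\theta|^{i/L}|w_{i}(x)|\geq\eta M$. Moreover $|w_{i}|_{x,\eta\delta}\leq\max(|w_{i}(x)|,\eta M)$, whence
$$ |N(w)|_{x,\eta\delta}=\Lambda^{L},\qquad|N_{i}(w)|_{x,\eta\delta}\leq\Lambda^{L-1}. $$
This gives~\eqref{eta}. As $\eta\to1$ when $L\to\infty$, (1) follows.

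Let the valuation be discrete. The difference quotients of $F$ take values in $|K|$. If $c>0$, choose $d>c$ so that $(c,d]$ contains no such value; then $F$ is $c$-Lipschitz. The case $c=0$ is trivial. This completes the proof of (2).

For (3), $\Bbbk$ is algebraically closed, $|K^{\times}|$ is dense in the positive reals, and $c=1$. Suppose $F\in K(X)$ is a $1$-Lipschitz extension. For $y\in K$ and $r\in|K^{\times}|$, the Gauss norm of $F-F(y)$ is attained at a $K$-point of $B(y,r)$. So $|F-F(y)|_{y,r}\leq r$, and by continuity this holds for all real $r>0$. In particular $|F|_{0,1}\leq1$; let $\bar{F}\in\Bbbk(X)$ be the reduction. For $|y|\leq1$, the inequality for radii just below $1$ shows that $\bar{F}$ has no pole at $\bar{y}$ and takes there the residue of $F(y)$. Hence $\bar{F}$ is a polynomial. The inequality for $y=0$ and radii just above $1$ shows that its degree is at most one. But it takes the values $1,0,1$ at $-1,0,1$, a contradiction.
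\end{proof}

\end{document}
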